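\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathcal L}
\renewcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\ck}{\mathcal K}
\newcommand{\ca}{\mathcal A}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title[A short proof of the dichotomy laws for shrinking targets]{A short proof of the dichotomy laws for shrinking target sets in $\beta$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 11K60, 28A78}
\keywords{shrinking targets, Hausdorff measure, mass transference, Baire category.}

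\begin{abstract}
We give a short, self-contained proof of Yubin He's zero-full laws for the Hausdorff measure of weighted and multiplicative shrinking target sets in $\beta$-dynamical systems. The tools are the Baire category theorem, the Lebesgue differentiation theorem and the Borel--Cantelli lemmas. The same argument shows that the weighted law, which He proved for integer bases and a restricted class of dimension functions, holds for all real bases greater than one and for every dimension function $f$ such that $r^{-d}f(r)$ is nonincreasing.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Two theorems lie at the origin of metric Diophantine approximation. For monotonic $\psi$, Khintchine \cite{Kh24} and Jarn\'ik \cite{Ja31} showed that the set of $x\in[0,1)$ lying within $\psi(q)$ of infinitely many fractions $p/q$ is null or full, for Lebesgue and Hausdorff measures respectively, according to whether an explicit series converges or diverges.

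Hill and Velani \cite{HV95} posed the corresponding problem for orbits: how large is the set of points whose $n$th iterate falls into a prescribed small target for infinitely many $n$? See \cite{HHL26} for a recent survey. For one $\beta$-transformation and targets with a fixed centre, a law of Jarn\'ik type is due to Coons, Hussain and Wang \cite{CHW16}. For products of $\beta$-transformations the natural targets are rectangles and hyperbolic regions, and the laws were found by He \cite{He24}. The purpose of this paper is to prove He's theorems by a much shorter argument.

We first fix the notation. The space $\R^d$ carries the maximum norm, so that a ball $B$ is an open cube whose side is its diameter $|B|$. Lebesgue measure is $\lm^d$. We write $a\ll b$ if $a\le Cb$ with $C$ depending only on $d$ and the bases $\beta_i$ below. A \emph{dimension function} is a continuous nondecreasing function $f:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, and $\hm^f$ is the associated Hausdorff measure. As in \cite{He24}, $f\preceq s$ means that $r^{-s}f(r)$ is nonincreasing, and $s\preceq f$ means that it is nondecreasing.

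For $\beta>1$, let $T_\beta x=\beta x\pmod 1$ on $[0,1)$. Fix real numbers $1<\beta_1\le\cdots\le\beta_d$ and a tuple $\bm h=(h_1,\dots,h_d)$ of $L$-Lipschitz maps $h_i:[0,1)\to[0,1]$. Given positive functions $\psi,\psi_1,\dots,\psi_d$ on $\N$, put $\Psi=(\psi_1,\dots,\psi_d)$ and
\begin{align*}
W_d(\Psi,\bm h)&:=\big\{\bx\in[0,1)^d:|T_{\beta_i}^nx_i-h_i(x_i)|<\psi_i(n)\ (1\le i\le d)\text{ for i.m.\ }n\big\},\\
W_d^\times(\psi,\bm h)&:=\Big\{\bx\in[0,1)^d:\prod_{i=1}^d|T_{\beta_i}^nx_i-h_i(x_i)|<\psi(n)\text{ for i.m.\ }n\Big\},
\end{align*}
where i.m.\ abbreviates ``infinitely many''. The main theorem of \cite{He24} reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{He24}}]\label{t:He}
Let the $\beta_i$ be integers and let $\psi_i\le1$ for all $i$. Let $f\preceq d$ be a dimension function satisfying $k\preceq f$ or $f\preceq k$ for each integer $1\le k\le d-1$. Put
\[s_n(\Psi,f):=\min_{\tau\in\ca_n}\bigg\{f(\tau)\prod_{i\in\ck_{n,1}(\tau)}\frac{\beta_i^{-n}}{\tau}\prod_{i\in\ck_{n,2}(\tau)}\frac{\beta_i^{-n}\psi_i(n)}{\tau}\bigg\},\]
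where $\ca_n:=\{\beta_i^{-n},\beta_i^{-n}\psi_i(n):1\le i\le d\}$ and
\[\ck_{n,1}(\tau):=\{i:\beta_i^{-n}\le\tau\},\qquad \ck_{n,2}(\tau):=\{i:\beta_i^{-n}\psi_i(n)\ge\tau\}.\]
Then
\[\hm^f\big(W_d(\Psi,\bm h)\big)=\begin{cases}
0&\text{if }\sum_{n}s_n(\Psi,f)\prod_{i=1}^d\beta_i^n<\infty,\\
\hm^f([0,1]^d)&\text{if }\sum_{n}s_n(\Psi,f)\prod_{i=1}^d\beta_i^n=\infty.
\end{cases}\]
\end{thm}

\begin{rem}
The conventions $0\le h_i\le1$ and $\psi_i\le1$ are tacit in the statement in \cite{He24}, and are used in \S2.2 and \S4.3 there. Both are needed. Without the first, the set can be empty. For the second, take $d=2$, $\beta_1=\beta_2=2$, $f(r)=r^2$ and $\Psi(n)=(n^2,n^{-2})$. Every term of the series then equals $1$, although the set is Lebesgue null.
\end{rem}

The proof becomes simpler if one minimizes over all scales instead of those in $\ca_n$. For $r\ge0$, define
\[\phi_{n,i}(r):=\min\big\{1,\max\{\psi_i(n),r\beta_i^n\}\big\},\qquad V_n(r):=\prod_{i=1}^d\phi_{n,i}(r).\]
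One should think of $V_n(r)$ as the volume of the $r$-neighbourhood of the set of points that hit the target at time $n$. Covering this set by balls of diameter $r$ then costs about $f(r)r^{-d}V_n(r)$, and the least such cost is
\begin{equation}\label{eq:an}
a_n:=\min_{0<r\le1}\frac{f(r)}{r^d}V_n(r).
\end{equation}
The minimum exists when $f\preceq d$, because $V_n$ is continuous and is constant near $0$. We shall prove the following statement, which contains Theorem \ref{t:He}.

\begin{thm}\label{t:main}
Let $1<\beta_1\le\cdots\le\beta_d$ be real numbers, let $\Psi$ be any $d$-tuple of positive functions, and let $f\preceq d$ be a dimension function. Then
\[\hm^f\big(W_d(\Psi,\bm h)\big)=\begin{cases}
0&\text{if }\sum_{n}a_n<\infty,\\
\hm^f([0,1]^d)&\text{if }\sum_{n}a_n=\infty.
\end{cases}\]
\end{thm}

\begin{rem}
We keep the guiding idea of \cite{He24}: enlarge the rectangles of time $n$ until their total volume is the $n$th term of the series, and pass from Lebesgue to Hausdorff measure. In \cite{He24} this involves sorting the coordinates, discarding some of the times, finding a formula for the enlargement and estimating a measure in several ranges of radii. That proof also imports the Lebesgue measure law of Kleinbock and Wang \cite{KW23} and the mass transference principle of \cite{He24a}, and it is confined to integer bases \cite[Remark 1]{He24}.

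Two observations shorten it. First, the radius of enlargement can be any solution $\omega_n$ of $V_n(\omega_n)=a_n$. No formula for it is needed, and the measure estimate comes directly from \eqref{eq:an}. Second, the transference step follows quickly from Baire's theorem (Proposition \ref{p:transfer}). We use neither imported theorem, and the case where $\hm^f$ is a multiple of $\lm^d$ needs no separate treatment.
\end{rem}

He's multiplicative law is a consequence. We state its two parts together.

\begin{thm}[{cf.\ \cite[Theorem 1.4]{He24}}]\label{t:mult}
Let $1<\beta_1\le\cdots\le\beta_d$ be real numbers and let $f$ be a dimension function with $(d-1)\preceq f\preceq d$. If $d\ge2$, assume also that $f\preceq s$ for some $s<d$. Put $t_n:=\beta_d^{dn}\psi(n)^{1-d}f(\beta_d^{-n}\psi(n))$. Then
\[\hm^f\big(W_d^\times(\psi,\bm h)\big)=\begin{cases}
0&\text{if }\sum_{n}t_n<\infty,\\
\hm^f([0,1]^d)&\text{if }\sum_{n}t_n=\infty.
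\end{cases}\]
\end{thm}

Section \ref{s:pre} contains the transference step and two elementary lemmas on $\beta$-transformations. The two halves of Theorem \ref{t:main} are proved in Sections \ref{s:conv} and \ref{s:div}. Theorems \ref{t:He} and \ref{t:mult} are deduced in Sections \ref{s:He} and \ref{s:mult}.

\section{Preliminaries}\label{s:pre}
\subsection{Hausdorff measure and content}
For $0<\eta\le\infty$, let $\hm^f_\eta(E)$ be the infimum of $\sum_jf(|B_j|)$ over countable covers of $E$ by balls with $|B_j|\le\eta$. Then $\hm^f(E)=\sup_{\eta>0}\hm_\eta^f(E)$. The content $\hc^f$ is countably subadditive. It has the same null sets as $\hm^f$, since a cover with a small sum consists of small balls. Therefore
\begin{equation}\label{eq:HC}
\sum_n\hc^f(E_n)<\infty\quad\Longrightarrow\quad\hm^f(\limsup E_n)=0.
\end{equation}

We use three textbook facts.
\begin{enumerate}[(a)]
\item \emph{Baire's theorem.} If a nonempty compact metric space is a countable union of closed sets, one of them has nonempty interior.
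\item \emph{Lebesgue's differentiation theorem} \cite[Chapter 7]{Ru87}. If $\nu$ is a finite Borel measure on $\R^d$, then for almost every $\bx$ the ratio $\nu(B(\bx,r))/(2r)^d$ tends, as $r\to0$, to the density at $\bx$ of the absolutely continuous part of $\nu$.
\item \emph{The Borel--Cantelli lemmas} (see \cite{BV23}). Let $A_n\subset[0,1]^d$ be measurable. If $\sum_n\lm^d(A_n)$ converges, then $\limsup A_n$ is null. If it diverges, then
\[\lm^d(\limsup A_n)\ge\limsup_{M\to\infty}\frac{\big(\sum_{n\le M}\lm^d(A_n)\big)^2}{\sum_{m,n\le M}\lm^d(A_m\cap A_n)}.\]
\end{enumerate}

The next proposition is a form of the mass transference principle of Beresnevich and Velani \cite{BV06}. Close relatives, going from balls to open sets, are due to Koivusalo and Rams \cite{KR21}, Zhong \cite{Zh21}, Eriksson-Bique \cite{EB22} and He \cite{He24a}. Our contribution is the proof by Baire's theorem. Its starting point, a hypothetical cheap cover, is in the spirit of \cite{HS19,EB22}.

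\begin{prop}\label{p:transfer}
Let $f\preceq d$ be a dimension function and let $C>0$. For each $n$, let $U_n\subset[0,1]^d$ be open, and let $\mu_n$ be an absolutely continuous measure concentrated on $U_n$ such that $\mu_n(B)\le Cf(|B|)$ for all balls with $|B|\le1$. Suppose that, for some positive numbers $\omega_n\to0$,
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\frac{\mu_n(B(\bx,\omega_n))}{\omega_n^d}>0
\end{equation}
for almost every $\bx\in[0,1]^d$. Then $\hm^f(\limsup U_n)=\hm^f([0,1]^d)$.
\end{prop}

\begin{proof}
Put $W=\limsup U_n$ and suppose that $\hm^f(W)<\hm^f([0,1]^d)$. The unit cube can be covered by $(k+1)^d$ balls of diameter $1/k$, so $\hm^f([0,1]^d)\le\lim_{r\to0}r^{-d}f(r)$. Hence there are $c>\hm^f(W)$ and $\eta\in(0,1]$ such that $f(r)\ge cr^d$ for $r\le\eta$. Cover $W$ by balls $B_j=B(\bz_j,\rho_j)$ with $|B_j|\le\eta$ and $\sum_jf(|B_j|)<c$. Then $\sum_j\lm^d(B_j)<1$, so the compact set
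\[F:=[0,1]^d\setminus\bigcup_jB_j\]
has positive measure. Let $K\subset F$ be the support of $\lm^d|_F$. Thus $F\setminus K$ is null, and every open set that meets $K$ does so in positive measure.

Since $K$ misses $W$, it is the union over $N$ of the closed sets $K\setminus\bigcup_{n\ge N}U_n$. By (a), there are $N$ and an open set $O$ meeting $K$ such that $O\cap K\cap U_n=\emptyset$ for all $n\ge N$. For these $n$, the part of $O\cap U_n$ not covered by the $B_j$ lies in $F\setminus K$ and is therefore $\mu_n$-null. Consequently,
\begin{equation}\label{eq:covered}
\mu_n(B)\le C\sum_{j:B_j\cap B\ne\emptyset}f(|B_j|)\qquad\text{for all $n\ge N$ and all balls $B\subset O$}.
\end{equation}

Consider the finite singular measure $\nu:=\sum_jf(|B_j|)\delta_{\bz_j}$. Almost every $\bx\in O\cap K$ satisfies \eqref{eq:hyp} and has three further properties:
\begin{itemize}
\item it lies in the closure of no $B_j$, since boundaries of balls are null;
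\item it lies in only finitely many of the balls $B(\bz_j,2\rho_j)$, by (c);
\item $\nu(B(\bx,r))=o(r^d)$ as $r\to0$, by (b).
\end{itemize}
Fix such a point. For small $r$, the ball $B(\bx,r)$ lies in $O$ and misses the finitely many $B_j$ with $|\bx-\bz_j|<2\rho_j$. Any $B_j$ that meets it then satisfies $2\rho_j\le|\bx-\bz_j|<r+\rho_j$, whence $\bz_j\in B(\bx,2r)$. So \eqref{eq:covered} gives, for large $n$,
\[\mu_n(B(\bx,\omega_n))\le C\nu(B(\bx,2\omega_n))=o(\omega_n^d).\]
This contradicts \eqref{eq:hyp}.
\end{proof}

\subsection{$\beta$-transformation}
Fix $\beta>1$. The only \emph{cylinder} of level $0$ is $[0,1)$. To obtain the cylinders of level $n$, cut each cylinder of level $n-1$, starting from the left, into half-open intervals of length $\beta^{-n}$ and at most one shorter remainder. Those of length $\beta^{-n}$ are called \emph{full}. By induction, $T_\beta^nx=\beta^n(x-u)$ on a cylinder of level $n$ with left endpoint $u$.

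The next two lemmas are standard (see \cite{Re57}, and \cite[\S2.2]{He24} with its references), and we prove them to keep the paper self-contained. The first is trivial for integer $\beta$, where all cylinders are full, so its proof is not needed for Theorem \ref{t:He}.

\begin{lem}\label{l:count}
There are at most $\beta^{n+1}/(\beta-1)$ cylinders of level $n$. Moreover, there is $c_\beta>0$ such that every interval $J\subset[0,1]$ contains at least $c_\beta\beta^n|J|$ full cylinders of level $n$, once $n$ is large in terms of $J$.
\end{lem}

\begin{proof}
Let $I$ be an interval that is a union of cylinders of level $k$. For $n\ge k$, suppose that it contains $S_n$ cylinders of level $n$, of which $F_n$ are full. The construction gives $S_{n+1}\le S_n+F_{n+1}$ and $F_n\le F_{n+1}$, and comparing lengths gives $F_n\le\beta^n|I|\le S_n$. Thus
\[\beta^n|I|\le S_n\le S_k+\sum_{j=k+1}^nF_j.\]
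Taking $I=[0,1)$ and $k=0$ yields $S_n\le\sum_{j=0}^n\beta^j$, which proves the first claim.

Choose $p$ with $\sum_{j\ge p}\beta^{-j}\le1/2$. In the displayed sum, the last $p$ terms are at most $F_n$ each, and the others add up to at most $\beta^n|I|/2$. Hence $pF_n\ge\beta^n|I|/2-S_k$. Since $J$ contains such an interval $I$ with $|I|\ge|J|/2$, we may take $c_\beta=1/(8p)$.
\end{proof}

\begin{lem}\label{l:target}
Let $h:[0,1)\to[0,1]$ be $L$-Lipschitz, let $\beta^n\ge2L$ and $0<\delta\le1$, and let $I$ be a cylinder of level $n$. The set $\{x\in I:|T_\beta^nx-h(x)|\le\delta\}$ has diameter at most $4\delta\beta^{-n}$. If $I$ is full, it contains an open interval of length $\delta\beta^{-n}/2$ on which $|T_\beta^nx-h(x)|<\delta$.
\end{lem}

\begin{proof}
Write $I=[u,v)$ and extend $h$ continuously to $[0,1]$. On $[u,v]$, the function $G(x):=\beta^n(x-u)-h(x)$ satisfies
\[\tfrac12\beta^n|x-y|\le|G(x)-G(y)|\le2\beta^n|x-y|.\]
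The left inequality gives the first claim. If $I$ is full, then $G(u)\le0\le G(v)$, so $G$ has a zero $z\in[u,v]$. One of the two open intervals of length $\delta\beta^{-n}/2$ with endpoint $z$ lies in $I$, and $|G|<\delta$ there by the right inequality.
\end{proof}

From now on we consider only those $n$ with $\beta_1^n\ge2L$. This affects neither the $\limsup$ sets nor the convergence of the series.

\section{Proof of Theorem \ref{t:main}: Convergence part}\label{s:conv}
We have $W_d(\Psi,\bm h)\subset\limsup E_n$, where $E_n:=\prod_{i=1}^dE_{n,i}$ and
\[E_{n,i}:=\{x\in[0,1):|T_{\beta_i}^nx-h_i(x)|\le\psi_i(n)\}.\]
For $0<r\le1$, the set $E_{n,i}$ can be covered by $\ll\phi_{n,i}(r)/r$ intervals of length $r$. Indeed, if $\phi_{n,i}(r)=1$, cover all of $[0,1]$. Otherwise, Lemmas \ref{l:count} and \ref{l:target} show that
\[\ll\beta_i^n\Big(1+\frac{\beta_i^{-n}\psi_i(n)}{r}\Big)\le\frac{2\phi_{n,i}(r)}{r}\]
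intervals suffice. Taking products, we get
\begin{equation}\label{eq:content}
\hc^f(E_n)\ll\frac{f(r)}{r^d}V_n(r)\qquad\text{for all }0<r\le1.
\end{equation}
Thus $\hc^f(E_n)\ll a_n$, and \eqref{eq:HC} completes the proof.\qed

\section{Proof of Theorem \ref{t:main}: Divergence part}\label{s:div}
Assume that $\sum_na_n=\infty$. Multiplying $f$ by a constant, we may suppose that $f(1)=1$. We may also suppose that $\psi_i\le1$, since replacing $\psi_i$ by $\min\{1,\psi_i\}$ leaves $a_n$ unchanged and can only shrink $W_d(\Psi,\bm h)$. We shall verify the hypotheses of Proposition \ref{p:transfer}.

\subsection{The sets, the measures and the radii}
In each full cylinder of level $n$ for the base $\beta_i$, choose an open interval of length $\beta_i^{-n}\psi_i(n)/2$ as in Lemma \ref{l:target}. Let $X_{n,i}$ be the union of these intervals, and set
\[U_n:=\prod_{i=1}^dX_{n,i},\qquad\mu_n:=\frac{a_n}{\psi_1(n)\cdots\psi_d(n)}\,\lm^d|_{U_n}.\]
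Then $U_n$ is open and $\limsup U_n\subset W_d(\Psi,\bm h)$.

The function $V_n$ is continuous and nondecreasing, and it equals $1$ on $[\beta_1^{-n},\infty)$. Since $r^{-d}f(r)\ge1$ on $(0,1]$, with equality at $r=1$, we have $V_n(0)\le a_n\le1$. As $V_n$ is constant near $0$, the intermediate value theorem provides $\omega_n\in(0,\beta_1^{-n}]$ with
\begin{equation}\label{eq:omega}
V_n(\omega_n)=a_n.
\end{equation}
Write $X_{n,i}(r)$ for the set of real numbers at distance at most $r$ from $X_{n,i}$, and put
\[G_n:=\prod_{i=1}^dX_{n,i}(\omega_n).\]

\subsection{Volume estimates}
All the upper bounds that we need come from one count.

\begin{lem}\label{l:cover}
For every bounded interval $J$ and every $r\ge0$, the set $J\cap X_{n,i}(r)$ can be covered by $\ll1+\beta_i^n|J|$ intervals of length $\beta_i^{-n}\phi_{n,i}(r)$.
\end{lem}

\begin{proof}
If $r\ge\beta_i^{-n}$, then $\phi_{n,i}(r)=1$ and we cover all of $J$. Otherwise, at most $\beta_i^n|J|+4$ full cylinders of level $n$ come within distance $r$ of $J$. Each contributes one interval, of length $\beta_i^{-n}\psi_i(n)/2+2r\le3\beta_i^{-n}\phi_{n,i}(r)$.
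\end{proof}

\begin{lem}\label{l:volume}
Every ball $B$ satisfies
\begin{equation}\label{eq:upper}
\mu_n(B)\ll\frac{a_n|B|^d}{V_n(|B|)}.
\end{equation}
If $Q\subset[0,1]^d$ is a ball and $m<n$ are large in terms of $Q$, then
\begin{align}
\mu_n(Q)&\gg a_n\lm^d(Q),\label{eq:lower}\\
\lm^d(Q\cap G_m)&\ll a_m\lm^d(Q),\label{eq:single}\\
\lm^d(Q\cap G_m\cap G_n)&\ll(a_m+\beta_1^{m-n})\,a_n\lm^d(Q).\label{eq:pair}
\end{align}
The implied constants do not depend on $Q$.
\end{lem}

\begin{proof}
All the sets are products, so we work in the $i$th coordinate and then multiply over $i$.

Let $J$ be an interval of length $r$. The measure of $J\cap X_{n,i}$ is at most $r$. By Lemma \ref{l:cover} applied to $X_{n,i}(0)$, it is also $\ll\psi_i(n)(\beta_i^{-n}+r)$. Hence
\[\frac{\lm^1(J\cap X_{n,i})}{\psi_i(n)}\ll\min\Big\{\frac r{\psi_i(n)},\max\{\beta_i^{-n},r\}\Big\}=\frac{r}{\phi_{n,i}(r)},\]
which gives \eqref{eq:upper}.

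Now let $J$ be the $i$th side of $Q$. For large $n$, Lemma \ref{l:count} shows that $\lm^1(J\cap X_{n,i})\gg\psi_i(n)|J|$, which gives \eqref{eq:lower}.

Once $\beta_i^m|J|\ge1$, Lemma \ref{l:cover} covers $J\cap X_{m,i}(\omega_m)$ by $\ll\beta_i^m|J|$ intervals of length $\beta_i^{-m}\phi_{m,i}(\omega_m)$. Together with \eqref{eq:omega}, this gives \eqref{eq:single}. Applying Lemma \ref{l:cover} at level $n$ to each of these intervals, we obtain
\begin{align*}
\lm^1\big(J\cap X_{m,i}(\omega_m)\cap X_{n,i}(\omega_n)\big)
&\ll\beta_i^m|J|\,\big(1+\beta_i^{n-m}\phi_{m,i}(\omega_m)\big)\,\beta_i^{-n}\phi_{n,i}(\omega_n)\\
&\le|J|\,\big(\phi_{m,i}(\omega_m)+\beta_1^{m-n}\big)\,\phi_{n,i}(\omega_n).
\end{align*}
Both numbers in the last bracket are at most $1$, so the product of these brackets over $i$ is at most $V_m(\omega_m)+2^d\beta_1^{m-n}$. Now \eqref{eq:pair} follows from \eqref{eq:omega}.
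\end{proof}

\subsection{Completing the proof}
By \eqref{eq:upper} and \eqref{eq:an}, we have $\mu_n(B)\ll f(|B|)$ whenever $|B|\le1$. It remains to prove \eqref{eq:hyp}, which says that $\limsup_ng_n>0$ almost everywhere in $[0,1]^d$, where
\[g_n(\bx):=\frac{\mu_n(B(\bx,\omega_n))}{(2\omega_n)^d}.\]
We use the usual local second moment argument, as \cite[\S6]{He24} does in dimension one.

The function $g_n$ vanishes outside $G_n$, and $g_n\ll a_n/V_n(2\omega_n)\le1$ by \eqref{eq:upper} and \eqref{eq:omega}. Let $Q\subset[0,1]^d$ be a ball, and let $Q'$ be the concentric ball of half the diameter. For large $n$, Fubini's theorem and \eqref{eq:lower} give
\[\int_Qg_n\,d\lm^d=\int\frac{\lm^d(Q\cap B(\by,\omega_n))}{(2\omega_n)^d}\,d\mu_n(\by)\ge\mu_n(Q')\gg a_n\lm^d(Q).\]
On the other hand, let $\varepsilon>0$ and $A_n:=\{g_n\ge\varepsilon\}\subset G_n$. Integrating separately over $A_n$ and $G_n\setminus A_n$, and using \eqref{eq:single}, we get
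\[\int_Qg_n\,d\lm^d\ll\lm^d(Q\cap A_n)+\varepsilon a_n\lm^d(Q).\]
We can therefore fix $\varepsilon>0$, independently of $Q$, so that
\begin{equation}\label{eq:An}
\lm^d(Q\cap A_n)\gg a_n\lm^d(Q)\qquad\text{for all large }n.
\end{equation}

Choose $N=N(Q)$ so that \eqref{eq:single}--\eqref{eq:An} hold for all indices at least $N$, and put $\sigma_M:=\sum_{n=N}^Ma_n$. Since $A_n\subset G_n$, the bounds \eqref{eq:single} and \eqref{eq:pair} yield
\[\sum_{m,n=N}^M\lm^d(Q\cap A_m\cap A_n)\ll(\sigma_M^2+\sigma_M)\,\lm^d(Q).\]
As $\sigma_M\to\infty$, it follows from \eqref{eq:An} and (c) that
\[\lm^d(Q\cap\limsup A_n)\gg\lm^d(Q).\]
The constant is the same for all $Q$, so by (b) almost every point of $[0,1]^d$ lies in $\limsup A_n$. At such a point, $\limsup_ng_n\ge\varepsilon$. Proposition \ref{p:transfer} now gives $\hm^f(W_d(\Psi,\bm h))=\hm^f([0,1]^d)$.\qed

\section{Proof of Theorem \ref{t:He}}\label{s:He}
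We only have to compare the two series. The quotient $\phi_{n,i}(r)/r$ equals $1/r$ if $i\in\ck_{n,1}(r)$, equals $\psi_i(n)/r$ if $i\in\ck_{n,2}(r)$, and equals $\beta_i^n$ otherwise. An index belongs to both sets only if $\psi_i(n)=1$ and $r=\beta_i^{-n}$, and then the three values agree. Thus
\[\frac{f(r)}{r^d}V_n(r)=\bigg(\prod_{i=1}^d\beta_i^n\bigg)f(r)\prod_{i\in\ck_{n,1}(r)}\frac{\beta_i^{-n}}{r}\prod_{i\in\ck_{n,2}(r)}\frac{\beta_i^{-n}\psi_i(n)}{r}.\]
The points of $\ca_n$ cut $(0,1]$ into intervals. On each of them, this continuous function is a constant multiple of $r^{-k}f(r)$ for some integer $0\le k\le d$, and so it is monotonic by the hypotheses on $f$. On the leftmost interval $k=d$, and the function is nonincreasing. Its minimum is therefore attained in $\ca_n\cup\{1\}$, that is,
\[a_n=\min\Big\{f(1),\ s_n(\Psi,f)\prod_{i=1}^d\beta_i^n\Big\}.\]
Truncating the terms of a positive series at $f(1)>0$ does not affect its convergence. Hence Theorem \ref{t:He} follows from Theorem \ref{t:main}.\qed

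\section{Proof of Theorem \ref{t:mult}}\label{s:mult}
Put $\ell_n:=\beta_d^{-n}\psi(n)$, so that
\[t_n=\psi(n)\ell_n^{-d}f(\ell_n)=\beta_d^n\ell_n^{1-d}f(\ell_n).\]
If $\psi(n)\ge1$, then $(d-1)\preceq f\preceq d$ gives $t_n\ge\beta_d^{dn}f(\beta_d^{-n})\ge f(1)$. So in the convergence case $\psi(n)<1$ for all large $n$. In the divergence case, replacing $\psi$ by $\min\{1,\psi\}$ preserves the divergence and can only shrink the set. We may thus assume that $\psi\le1$.

\subsection{The divergence part, and the case $d=1$}
Following a device used in \cite{He25} for linear forms, take $\Psi=(1,\dots,1,\psi)$. Then $W_d(\Psi,\bm h)\subset W_d^\times(\psi,\bm h)$, with equality if $d=1$, and
\[\frac{f(r)}{r^d}V_n(r)=\begin{cases}
\psi(n)r^{-d}f(r)&\text{if }0<r\le\ell_n,\\
\beta_d^nr^{1-d}f(r)&\text{if }\ell_n\le r\le\beta_d^{-n},\\
r^{-d}f(r)&\text{if }\beta_d^{-n}\le r\le1.
\end{cases}\]
The middle piece is nondecreasing and the other two are nonincreasing, so $a_n=\min\{t_n,f(1)\}$. Theorem \ref{t:main} gives the divergence part for every $d$, and the convergence part for $d=1$.

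\subsection{The convergence part for $d\ge2$}
We use the familiar dyadic decomposition of a hyperbolic region (compare \cite{BD78,HS18}). Fix $n$, write $u_i:=|T_{\beta_i}^nx_i-h_i(x_i)|\in[0,1]$, and let $M_n$ be the set of $\bx\in[0,1)^d$ with $u_1\cdots u_d<\psi(n)$. Let $q\ge0$ be the largest integer with $2^{-q}\ge\min\{1,2^d\psi(n)\}$. Then $\psi(n)\le2^{-q}\le2^{d+1}\psi(n)$.

For each $\bx\in M_n$ there are integers $k_i\ge0$ such that
\begin{equation}\label{eq:dyadic}
k_1+\cdots+k_d=q\qquad\text{and}\qquad u_i\le2^{-k_i}\quad(1\le i\le d).
\end{equation}
This is clear if some $u_i$ vanishes. Otherwise, take each $k_i$ maximal subject to $u_i\le2^{-k_i}$. Then $2^{-\sum_ik_i}\le\min\{1,2^d\psi(n)\}\le2^{-q}$, and we decrease the $k_i$ until their sum is $q$.

For $0\le j\le q$, at most $d(j+1)^{d-1}$ tuples with sum $q$ have $\max_ik_i=q-j$. For such a tuple, apply \eqref{eq:content} with $\psi_i(n)=2^{-k_i}$ and $r=\beta_d^{-n}2^{j-q}$. Here $r\beta_i^n\le2^{-k_i}$ for all $i$, so $V_n(r)=2^{-q}\ll\psi(n)$. Since $r\ge2^j\ell_n$ and $f\preceq s$, the set of $\bx$ satisfying \eqref{eq:dyadic} has content
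\[\ll\psi(n)\frac{f(r)}{r^s}\,r^{s-d}\le\psi(n)\frac{f(\ell_n)}{\ell_n^s}\,(2^j\ell_n)^{s-d}=2^{-j(d-s)}t_n.\]
Summing over the tuples, we obtain
\[\hc^f(M_n)\ll t_n\sum_{j\ge0}(j+1)^{d-1}2^{-j(d-s)}.\]
The last sum is finite because $s<d$. As $W_d^\times(\psi,\bm h)=\limsup M_n$, the result follows from \eqref{eq:HC}.\qed

\end{document}
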